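# Scores Are Log-Densities: A Short Proof of the Rate for Classifying Mean-Field Particle Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denis, Dion-Blanc and Liu recently proposed a spline plug-in rule that predicts the class of an interacting particle system from one discretely observed particle. They state the rate $\max(N^{-1/6+\varepsilon},N_{\rm test}^{-1})$, where $N$ and $N_{\rm test}$ are the sizes of the training and test systems. We give a short proof of this rate under the same assumptions, using no concentration inequality and no previous result on propagation of chaos. The fitted scores are log-densities on path space, so each class can be analysed under its own law. The proof replaces $N^\varepsilon$ by $\log N$, and yields $N^{-1/4}\log N$ with a finer spline grid. We change one point of the procedure: the original thresholding step rests on an inequality that is false in general, and we either omit this step or perform it after averaging over the particles.

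## 1 Introduction

Populations of interacting agents can often be told apart by the rule through which the agents interact. Learning this distinction from trajectories is a classification problem with two unusual features: the training paths are dependent, and the path to be classified is not Markovian. Denis, Dion-Blanc and Liu [DDL] gave the first analysis of the problem. The purpose of this paper is to obtain their rate by elementary means.

**Model.** The label $Y$ is uniform on $\{1,\dots,K\}$. For a kernel $h$ and a signed measure $\nu$, write $h[x,\nu]=\int h(x,y)\,\nu(dy)$. A system of class $k$ solves
$$dX^{[k],n}_t=b_k^*[X^{[k],n}_t,\mu^{[k],N}_t]\,dt+dW^n_t,\qquad X_0^{[k],n}=x_0,\qquad \mu_t^{[k],N}=\frac1N\sum_{n=1}^N\delta_{X_t^{[k],n}},\tag{1.1}$$
with independent real Brownian motions $W^n$. Its McKean–Vlasov limit is
$$d\xi^{[k]}_t=b_k^*[\xi_t^{[k]},\mu_t^{[k]}]\,dt+dW_t,\qquad \xi^{[k]}_0=x_0,\qquad \mu_t^{[k]}={\rm Law}(\xi_t^{[k]}).\tag{1.2}$$

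**Related literature.** Plug-in rules for independent diffusion paths are studied in [DDET, E, ZFL]. Following that approach, [DDL] compares fitted and true posterior probabilities. This requires controlling the estimator of one class along paths of all the others, at the cost of a factor $e^{c\sqrt{\log N}}$. The proof also uses the Bernstein inequality for particle systems of [DH], the Wasserstein estimates of [FG], and Lacker's sharp propagation of chaos [L], which is proved through a hierarchy of entropies.

For drift estimation, the closest works are [YCY] and [BPZ]. They combine a change of measure to independent particles with bounds on $U$-processes.

Our tools have classical sources:

- The bound on excess risk by $L^1$ errors of class densities is in [DG].
- The exponential-moment treatment of maximum likelihood follows [BC, Z].
- The synchronous coupling is that of [S]. Bounds on the entropy of the whole system are well known, see for instance [JW].
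- Changing the measure for selected particles only is the partial Girsanov transform of [JTT]. We combine it with a comparison in the spirit of the cavity method. The resulting one-particle estimate is not new [L]; see also [HR] for $\chi^2$ bounds.

**Contribution.** Three arguments make up the proof.

i) The exponential of each fitted score integrates to one. The excess risk is therefore bounded by own-class errors. No change of class and no threshold is needed.

ii) The least-squares contrast is a negative log-likelihood. Hölder's and Jensen's inequalities bound the population error directly. The dependence between particles adds only a constant to the complexity term.

iii) Replacing one particle moves the others by $O(1/N)$, pathwise. With Itô's isometry, this gives the term $N_{\rm test}^{-1}$ without a hierarchy.

We keep the model, spline space, contrast, ridge estimator and score of [DDL]. The only difference concerns the threshold at $\sqrt{\log N}$, introduced there for the needs of the proof. Our theorem holds if this threshold is omitted, applied after averaging over the particles, or imposed as a constraint in the minimization. We do **not** prove the rate for the ridge estimator thresholded before averaging, which is the version printed in [DDL]. The original proof does not establish it either, and the drift bound on which that proof relies is false as stated (Remark 4.2 and the Appendix).

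**Organization of the paper.** Section 2 contains the probabilistic estimates. Sections 3 and 4 treat the classifier and the estimator, and Section 5 deduces the rate. After a brief discussion, the proofs are gathered in Section 7.

## 2 Mathematical model

### 2.1 Model and assumptions

**Assumption 1.** For every $k$, $|b_k^*|\le b_{\max}$ and $|b_k^*(x,y)-b_k^*(x',y')|\le L(|x-x'|+|y-y'|)$.

Equations (1.1) and (1.2) then have strong solutions, unique pathwise and in law [S, Chapter I]. The letter $\mathfrak C$ denotes constants depending only on $L$, $b_{\max}$, $x_0$ and the spline degree $R$ of Section 4. We write $\nu(f)=\int f\,d\nu$.

We use Girsanov's theorem in the following form [KS, Section 3.5]. If $W$ is a Brownian motion in $\mathbb R^d$ and $\theta$ is bounded and progressive, then $\Lambda_t=\exp(\int_0^t\theta\cdot dW-\frac12\int_0^t|\theta|^2ds)$ is a square-integrable martingale, and $W-\int_0^\cdot\theta\,ds$ is a Brownian motion under $\Lambda_1\mathbb P$.

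Let $\mathbb W$ be Wiener measure on $C([0,1],\mathbb R)$, started at $x_0$. A *drift* is a bounded progressive functional $\beta_t(z)$ on this space. Set
$$F_\beta(z)=\int_0^1\beta_t(z)\,dz_t-\frac12\int_0^1\beta_t(z)^2\,dt .$$
Then $e^{F_\beta}$ is a probability density with respect to $\mathbb W$. The path law $\mu^{[k]}$ of $\xi^{[k]}$ has this density for $\beta^*_{k,t}(z)=b_k^*[z_t,\mu_t^{[k]}]$. For $c>0$, we measure the error of a drift in class $k$ by
$$V_{k,\beta}=\int_0^1(\beta_t-\beta^*_{k,t})^2\,dt,\qquad \mathcal E_{k,c}(\beta)=\mu^{[k]}(V_{k,\beta}\wedge c).$$

### 2.2 Propagation of chaos

**Proposition 2.1.** *Under Assumption 1, fix a class and drop its index. The following hold for every $N\ge1$.*

*(a) For all $t\in[0,1]$ and $x\in\mathbb R$, both $b^*[x,\mu^N_t-\mu_t]$ and $b^*[X^1_t,\mu_t^N-\mu_t]$ have $L^2$ norm at most $\mathfrak CN^{-1/2}$.*

*(b) The law of $X=(X^1,\dots,X^N)$ has a positive density $\Gamma$ with respect to $\mu^{\otimes N}$, and $\mathbb E\log\Gamma(X)\le\mathfrak C$.*

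*(c) On path space, $d_{\rm TV}({\rm Law}(X^1),\mu)\le\mathfrak C/N$.*

## 3 Classification procedure

### 3.1 Statistical setting

For each $k$, two independent copies $X^{[k]}$ and $\widetilde X^{[k]}$ of (1.1) are observed at the times $m\Delta$, $0\le m\le M$, where $\Delta=1/M$. Let $\widetilde\mu^{[k],N}_t$ be the empirical measure of the second copy.

The test path $Z$ is one particle of a system of class $Y$ and size $N_{\rm test}$, observed on the same grid. The pair $(Z,Y)$ is independent of the learning sample. For a measurable classifier $g$, put
$$\mathcal R_Z(g)=\mathbb P(g(Z)\ne Y),\qquad \mathcal R_\xi(g)=\mathbb P(g(\xi^{[Y]})\neq Y),\qquad \mathcal R^*=\inf_g\mathcal R_\xi(g).$$
The infimum is over classifiers of the whole path. Risks and errors of estimated objects are computed with the learning sample held fixed.

### 3.2 Plug-in classifier

Let $\eta(t)=\Delta\lfloor t/\Delta\rfloor$. Suppose that the sample provides drifts $\widehat\beta_k$ such that $\widehat\beta_{k,t}(z)$ depends only on $\eta(t)$ and $z_{\eta(t)}$. Each $F_{\widehat\beta_k}$ is then a finite sum, computable from the discrete observations. The classifier is
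$$\widehat g(z)\in\operatorname*{arg\,max}_k F_{\widehat\beta_k}(z).\tag{3.1}$$
A bounded kernel $h$ defines such a drift by
$$\beta^h_{k,t}(z)=h[z_{\eta(t)},\widetilde\mu^{[k],N}_{\eta(t)}].$$
When $h$ estimates $b_k^*$, the function $F_{\beta_k^h}$ is exactly the score $\widehat F_k$ of [DDL].

### 3.3 Excess risk

**Theorem 3.1.** *Under Assumption 1, almost surely,*
$$|\mathcal R_Z(\widehat g)-\mathcal R_\xi(\widehat g)|\le\frac{\mathfrak C}{N_{\rm test}},\qquad 0\le\mathcal R_\xi(\widehat g)-\mathcal R^*\le\frac4K\sum_{k=1}^K\mathcal E_{k,1}(\widehat\beta_k)^{1/2}.$$

To compare with [DDL], write $\|h\|_{M,k,k}^2=\mu^{[k]}\big(\int_0^1(\beta^h_{k,t})^2dt\big)$ for the own-class seminorm used there. For the classifier built from any bounded kernel estimators $\widehat b_k$, Theorem 3.1 and Lemma 7.1 give
$$\mathbb E\,\mathcal R_\xi(\widehat g)-\mathcal R^*\le\mathfrak C(\sqrt\Delta+N^{-1/2})+\frac4K\sum_k\mathbb E\|\widehat b_k-b_k^*\|_{M,k,k}.$$
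This implies [DDL, Theorem 3.3], without its logarithm or its cross-class terms.

## 4 Estimation of the drift functions

### 4.1 Nonparametric drift estimator

Let $N\ge3$, $A=\log N$ and $\tau=\sqrt{\log N}$, and fix integers $D,R\ge1$. The knots are $u_j=-A+2Aj/D$ for $0\le j\le D$, with $u_j=-A$ for $j<0$ and $u_j=A$ for $j>D$. Let $B_{-R},\dots,B_{D-1}$ be the associated B-splines of degree $R$. They are nonnegative, and $B_j$ vanishes outside $[u_j,u_{j+R+1}]$. Their sum is at most $1$, and equals $1$ on $(-A,A)$. Define
$$\mathcal S=\Big\{\sum_{i,j}a_{ij}B_i\otimes B_j:\ \|a\|_2\le\rho\Big\},\qquad \rho=(D+R)A\tau .$$
Let $\mathcal S^\circ\subset\mathcal S$ consist of the splines with $\max|a_{ij}|\le\tau$.

The ridge estimator $\widetilde b_k$ of [DDL] is a measurable minimizer over $\mathcal S$ of
$$\gamma_k(h)=\frac1{NM}\sum_{n=1}^N\sum_{m=0}^{M-1}\Big(\frac{X^{[k],n}_{(m+1)\Delta}-X^{[k],n}_{m\Delta}}{\Delta}-h[X^{[k],n}_{m\Delta},\widetilde\mu^{[k],N}_{m\Delta}]\Big)^2 .$$
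Expanding the square gives
$$\gamma_k(h)=\gamma_k(0)-\frac2N\sum_{n=1}^NF_{\beta_k^h}(X^{[k],n}).\tag{4.1}$$
We use only the property
$$\widetilde b_k\in\mathcal S,\qquad\gamma_k(\widetilde b_k)\le\min_{\mathcal S^\circ}\gamma_k.\tag{4.2}$$

Let $T$ be the projection of $\mathbb R$ onto $[-\tau,\tau]$. We allow either of the choices
$$\widehat\beta_k=\beta_k^{\widetilde b_k}\qquad\text{or}\qquad\widehat\beta_k=T\big(\beta_k^{\widetilde b_k}\big).\tag{4.3}$$
A minimizer over $\mathcal S^\circ$ also satisfies (4.2). For that estimator, thresholding has no effect, whether it comes before or after the average.

### 4.2 Convergence rate of the drift estimator

**Theorem 4.1.** *Suppose that Assumption 1, (4.2) and (4.3) hold, and that $N\ge\max(3,e^{b_{\max}^2})$. For all $D,M\ge1$ and every $k$,*
$$\mathbb E\,\mathcal E_{k,4\log N}(\widehat\beta_k)\le\mathfrak C\Big(\frac{\log^2N}{D^2}+\frac{D^2\log^2N}{N}+\Delta\Big).$$

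If $|\widehat\beta_k|\le\tau$, the cap $4\log N$ is inactive and the left side is the full integrated squared error. For $D\le\sqrt N$, the middle term improves on the term $D\log^{3/2}N/\sqrt N$ in [DDL, Theorem 4.2].

**Remark 4.2 (Position of the threshold).** The drift used in [DDL] is $\beta_k^{T\widetilde b_k}$. The proof of Theorem 4.2 there begins by deducing from $|b_k^*|\le\tau$ that replacing $\widetilde b_k$ by $T\widetilde b_k$ cannot increase the empirical error. That error, however, averages over the second variable before squaring.

For instance, let $b_k^*=0$, and let $h(x,\cdot)$ equal $2\tau$ at a third of the particles and $-\tau$ at the rest. Its average is $0$ before thresholding and $-\tau/3$ afterwards. The deduction becomes valid when $T$ is applied to the average, as in (4.3).

## 5 Convergence rates of plug-in classifiers

Since $\mathcal E_{k,1}\le\mathcal E_{k,4\log N}$, Theorems 3.1 and 4.1 and Jensen's inequality give the main result.

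**Corollary 5.1.** *Under the hypotheses of Theorem 4.1, for all $D,M,N_{\rm test}\ge1$,*
$$\mathbb E|\mathcal R_Z(\widehat g)-\mathcal R^*|\le\mathfrak C\Big(\frac{\log N}{D}+\frac{D\log N}{\sqrt N}+\sqrt\Delta+\frac1{N_{\rm test}}\Big).$$
*In particular, if $D\asymp N^{1/6}$ and $\Delta=O(1/N)$, then for every $\varepsilon>0$ and all large $N$,*
$$\mathbb E|\mathcal R_Z(\widehat g)-\mathcal R^*|\le\mathfrak C\max(N^{-1/6+\varepsilon},N_{\rm test}^{-1}).$$
*If $D\asymp N^{1/4}$ and $\Delta=O(N^{-1/2})$, the bound is $O(N^{-1/4}\log N+N_{\rm test}^{-1})$.*

The second display is the bound of [DDL, Corollary 5.2].

## 6 Conclusion and discussion

Treating the scores as log-densities turns the classification problem into $K$ separate likelihood problems. The factor $N^\varepsilon$ then disappears, the constants do not depend on $K$, and the exponent $1/6$ can be raised to $1/4$.

For the kernel thresholded before averaging, Theorem 3.1 still applies. The Appendix shows that the drift estimate can then fail. It does not decide the classification rate of that variant.

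## 7 Proofs

Except in Section 7.3, we fix a class and drop its index. We write $b=b_k^*$, $F^*=F_{\beta^*}$ and $F_h=F_{\beta^h}$.

### 7.1 Proof of Proposition 2.1

**Point (a).** Let $\xi^n$ solve (1.2) with noise $W^n$. Let $\nu_t$ be the empirical measure of these independent processes, and set $\epsilon_t=\|X^1_t-\xi^1_t\|_2$.

For $\zeta=x$ or $\zeta=\xi_t^1$, the variables $b(\zeta,\xi_t^n)-b[\zeta,\mu_t]$, $1\le n\le N$, are bounded by $2b_{\max}$. They are orthogonal: of two distinct indices one differs from $1$, and we integrate that particle first. Hence $\|b[\zeta,\nu_t-\mu_t]\|_2\le2b_{\max}N^{-1/2}$.

By the Lipschitz property and exchangeability, both norms in (a) are therefore at most $3L\epsilon_t+2b_{\max}N^{-1/2}$. Subtracting (1.2) from (1.1) then gives
$$\epsilon_t\le\int_0^t\big(4L\epsilon_s+2b_{\max}N^{-1/2}\big)\,ds,$$
and Gronwall's lemma concludes.

**Point (b).** Put $\theta^n_t=b[X^n_t,\mu^N_t-\mu_t]$. By Girsanov's theorem,
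$$\log\Gamma(X)=\sum_{n=1}^N\Big(\int_0^1\theta_t^n\,dW_t^n+\frac12\int_0^1(\theta_t^n)^2dt\Big).$$
Take expectations and use (a).

**Point (c).** Let $\xi$ solve (1.2) with a noise $W$ independent of $W^1,\dots,W^N$. Write $\mathbb E'$ for integration over $W^1,\dots,W^N$ with $W$ fixed.

*Step 1: replacing one particle.* Set $\check X^1=\xi$. For $n\ge2$, let
$$d\check X^n_t=b[\check X^n_t,\check\mu_t]\,dt+dW_t^n,\qquad \check X^n_0=x_0,\qquad \check\mu_t=\frac1N\sum_{n=1}^N\delta_{\check X_t^n}.$$
With $d_t=\max_{n\ge2}|\check X^n_t-X^n_t|$ (zero if $N=1$), we have pathwise
$$\sup_x|b[x,\check\mu_t-\mu_t^N]|\le Ld_t+\frac{2b_{\max}}N,\qquad d_t\le\int_0^t\Big(2Ld_s+\frac{2b_{\max}}N\Big)ds .$$
By Gronwall's lemma, the process $\theta_t=b[\xi_t,\check\mu_t-\mu_t]$ satisfies
$$\big|\theta_t-b[\xi_t,\mu_t^N-\mu_t]\big|\le\mathfrak C/N.\tag{7.1}$$

*Step 2: restoring its drift.* Let $\Lambda_t=1+\int_0^t\Lambda_s\theta_s\,dW_s$ be the Girsanov density. Under $\Lambda_1\mathbb P$, the system $\check X$ solves (1.1), so $\xi$ has the law of $X^1$. With $\bar\Lambda_t=\mathbb E'\Lambda_t$, it follows that
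$$\mathbb Ef(X^1)-\mu(f)=\mathbb E\big[(\bar\Lambda_t-1)f(\xi)\big]\tag{7.2}$$
for every bounded measurable function $f$ of the path up to time $t$.

Set $v_t=\mathbb E(\Lambda_t-1)^2$ and $\bar v_t=\mathbb E(\bar\Lambda_t-1)^2$. Exchangeability and (7.2) give $|\mathbb E\,b[x,\mu^N_t-\mu_t]|\le b_{\max}\bar v_t^{1/2}$ for every $x$. Since $X$ is independent of $W$, this bound, point (a) and (7.1) yield
$$(\mathbb E'\theta_t)^2\le\mathfrak C(\bar v_t+N^{-2}),\qquad \mathbb E'[\theta_t^2]\le\mathfrak C/N.\tag{7.3}$$

*Step 3: two applications of Itô's isometry.* As $|\theta|\le2b_{\max}$,
$$v_t=\int_0^t\mathbb E[\Lambda_s^2\theta_s^2]\,ds\le\mathfrak C\int_0^t(N^{-1}+v_s)\,ds,$$
so $v_t\le\mathfrak C/N$.

The operator $\mathbb E'$ commutes with integration against $dW$. This is clear for step integrands and extends by the isometry. Thus $\bar\Lambda_t=1+\int_0^t\mathbb E'[\Lambda_s\theta_s]\,dW_s$. By Cauchy–Schwarz,
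$$(\mathbb E'[\Lambda_s\theta_s])^2\le2(\mathbb E'\theta_s)^2+2\,\mathbb E'[(\Lambda_s-1)^2]\;\mathbb E'[\theta_s^2].$$
Together with (7.3), this gives
$$\bar v_t\le\mathfrak C\int_0^t\big(\bar v_s+N^{-2}+v_s/N\big)\,ds .$$
Hence $\bar v_1\le\mathfrak CN^{-2}$, and (7.2) proves (c). ∎

### 7.2 Technical results

**Lemma 7.1.** *Let $\zeta$ be $X^1$ or $\xi$, independent of $\widetilde X$. Then $\mathbb EV_{\beta^b}(\zeta)\le\mathfrak C(\Delta+N^{-1})$.*

*Proof.* The drifts are bounded, so $\|\zeta_t-\zeta_{\eta(t)}\|_2\le\mathfrak C\sqrt\Delta$ for both processes. By the Lipschitz property,
$$\big\|b[\zeta_t,\mu_t]-b[\zeta_{\eta(t)},\mu_{\eta(t)}]\big\|_2\le L\|\zeta_t-\zeta_{\eta(t)}\|_2+L\,\mathbb E|\xi_t-\xi_{\eta(t)}|\le\mathfrak C\sqrt\Delta .$$
Replacing $\mu_{\eta(t)}$ by $\widetilde\mu^N_{\eta(t)}$ costs at most $\mathfrak CN^{-1/2}$ in $L^2$, by Proposition 2.1(a) applied conditionally on $\zeta$. ∎

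For a function $f$ of a path, write $P_Nf=\frac1N\sum_nf(X^n)$.

**Lemma 7.2.** *For every finite set $J$ of drifts and every $c>0$,*
$$\mathbb E\max_{\beta\in J}\big\{\mathcal E_c(\beta)-8P_N(F^*-F_\beta)\big\}\le2(8+c)\,\frac{\log|J|+\mathfrak C}{N}.$$

*Proof.* Under $\mu$, the process $W=z-x_0-\int_0^\cdot\beta^*_s\,ds$ is a Brownian motion, and
$$\ell:=F_\beta-F^*=\mathcal M_1-\tfrac12V_\beta,\qquad \mathcal M_t=\int_0^t(\beta_s-\beta_s^*)\,dW_s,\qquad\langle\mathcal M\rangle_1=V_\beta.\tag{7.4}$$
The exponential martingale of $\mathcal M/2$ gives $\mu(e^{\ell/2+V_\beta/8})=1$. The inequality $e^{-x}\le1-(x\wedge1)/2$, valid for $x\ge0$, gives $\mu(e^{-V_\beta/c})\le e^{-\mathcal E_c(\beta)/(2c)}$.

Combine these by Hölder's inequality with weights $8/(8+c)$ and $c/(8+c)$. The terms in $V_\beta$ cancel, and we obtain
$$\mu(e^{f_\beta})\le1,\qquad\text{where}\quad f_\beta=\frac{\mathcal E_c(\beta)-8(F^*-F_\beta)}{2(8+c)}.$$
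With $\Gamma$ as in Proposition 2.1(b), it follows that
$$\mathbb E\exp\Big(N\max_{\beta\in J}P_Nf_\beta-\log\Gamma(X)\Big)\le\sum_{\beta\in J}\mu(e^{f_\beta})^N\le|J|.$$
By Jensen's inequality, $N\,\mathbb E\max_\beta P_Nf_\beta\le\log|J|+\mathbb E\log\Gamma(X)\le\log|J|+\mathfrak C$. ∎

### 7.3 Proof of Theorem 3.1

Fix the learning sample. The first inequality is Proposition 2.1(c) with size $N_{\rm test}$, applied in each class $k$ to the event $\{\widehat g\ne k\}$.

For the second, let $p_k=\exp F_{\beta_k^*}$ and $\widehat p_k=\exp F_{\widehat\beta_k}$. Every classifier satisfies $1-\mathcal R_\xi(g)=K^{-1}\int p_{g(z)}(z)\,\mathbb W(dz)$. So $\mathcal R^*$ is attained by $g^*\in\arg\max_kp_k$. Since $\widehat p_{\widehat g}\ge\widehat p_{g^*}$,
$$p_{g^*}-p_{\widehat g}\le(p_{g^*}-\widehat p_{g^*})+(\widehat p_{\widehat g}-p_{\widehat g})\le\sum_k|p_k-\widehat p_k|.$$
It remains to prove that $\int|p_k-\widehat p_k|\,d\mathbb W\le4\,\mathcal E_{k,1}(\widehat\beta_k)^{1/2}$.

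Use (7.4) in class $k$ with $\beta=\widehat\beta_k$, and let $\sigma=1\wedge\inf\{t:\langle\mathcal M\rangle_t\ge1\}$. Considering the cases $V_\beta<1$ and $V_\beta\ge1$ separately, we find
$$(1-e^\ell)_+\le1\wedge|\ell|\le|\mathcal M_\sigma|+V_\beta\wedge1 .$$
Moreover, $\mu^{[k]}(\mathcal M_\sigma^2)=\mathcal E_{k,1}(\beta)\le1$. As $p_k$ and $\widehat p_k$ both integrate to one,
$$\int|p_k-\widehat p_k|\,d\mathbb W=2\mu^{[k]}\big((1-e^\ell)_+\big)\le4\,\mathcal E_{k,1}(\beta)^{1/2}.\qquad∎$$

### 7.4 Proof of Theorem 4.1

Put $c=4\log N$. Since $|\beta^*|\le\tau$, we have $V_{T\beta}\le V_\beta$, so it suffices to treat $\widehat\beta=\beta^{\widetilde b}$. We may also assume $D\le\sqrt N$, as otherwise the claim follows from $\mathcal E_c\le c$. Then $\rho$ and $(D+R)^2$ are at most $\mathfrak CN$.

*Step 1: estimation error.* Round the coefficients of $\widetilde b$ towards zero to multiples of $N^{-2}$. The resulting spline $h'$ lies in a deterministic set $\mathcal G\subset\mathcal S$ with
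$$\log|\mathcal G|\le(D+R)^2\log(1+2\rho N^2)\le\mathfrak CD^2\log N .$$
The drifts $\beta^{\widetilde b}$ and $\beta^{h'}$ are bounded by $\rho$ and differ by at most $N^{-2}$. Therefore $|\mathcal E_c(\beta^{\widetilde b})-\mathcal E_c(\beta^{h'})|\le\mathfrak C/N$, and
$$|F_{\widetilde b}-F_{h'}|(X^n)\le N^{-2}\Big(\rho+\sum_{i,j}\Big|\int_0^1\beta_t^{B_i\otimes B_j}(X^n)\,dX^n_t\Big|\Big).$$
Given $\widetilde X$, each integrand is adapted and bounded by $1$, so each integral has $L^1$ norm at most $b_{\max}+1$. Thus $\mathbb E\,P_N|F_{\widetilde b}-F_{h'}|\le\mathfrak C/N$.

Apply Lemma 7.2, conditionally on $\widetilde X$, to $J=\{\beta^h:h\in\mathcal G\}$. With the two rounding bounds, we get
$$\mathbb E\,\mathcal E_c(\beta^{\widetilde b})\le8\,\mathbb E\,P_N(F^*-F_{\widetilde b})+\mathfrak C\frac{D^2\log^2N}N.\tag{7.5}$$

*Step 2: approximation error.* As in [DDL], take $h_0=\sum_{i,j}b(u_i,u_j)B_i\otimes B_j\in\mathcal S^\circ$. We have $|h_0|\le b_{\max}$ everywhere. On $(-A,A)^2$, the value $h_0(x,y)$ is a convex combination of values of $b$ at points within $2A(R+1)/D$ of $(x,y)$ in each coordinate. So $|h_0-b|\le4LA(R+1)/D$ on this square.

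Since $|X^1_t|\le|x_0|+b_{\max}+|W^1_t|$, we also have $\mathbb P(|X^1_t|\ge A)\le e^{-A}\,\mathbb Ee^{|X_t^1|}\le\mathfrak C/N$. By Jensen's inequality and exchangeability,
$$\mathbb E\big((h_0-b)[X^1_t,\widetilde\mu^N_t]\big)^2\le\mathbb E(h_0-b)^2(X_t^1,\widetilde X_t^1)\le\mathfrak C\Big(\frac{\log^2N}{D^2}+\frac1N\Big).\tag{7.6}$$

Let $\alpha_t=b[X^1_t,\mu^N_t]$. For any drift $\beta$ that is deterministic given $\widetilde X$, equation (1.1) gives
$$\mathbb EF_\beta(X^1)=\frac12\,\mathbb E\int_0^1\big(\alpha_t^2-(\alpha_t-\beta_t(X^1))^2\big)\,dt.$$
By (4.1) and (4.2), $P_NF_{\widetilde b}\ge P_NF_{h_0}$. Hence
$$\mathbb E\,P_N(F^*-F_{\widetilde b})\le\mathbb E(F^*-F_{h_0})(X^1)\le\frac12\,\mathbb E\int_0^1\big(\alpha_t-\beta^{h_0}_t(X^1)\big)^2dt .$$
Split $\alpha-\beta^{h_0}$ into $\alpha-\beta^*$, $\beta^*-\beta^b$ and $\beta^b-\beta^{h_0}$. These terms are controlled by Proposition 2.1(a), Lemma 7.1 and (7.6), respectively. The right side is thus at most $\mathfrak C(D^{-2}\log^2N+\Delta+N^{-1})$. Inserting this in (7.5) completes the proof. ∎

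## References

[BC] A. Barron and T. Cover. Minimum complexity density estimation. *IEEE Trans. Inform. Theory* 37 (1991).

[BPZ] D. Belomestny, M. Podolskij and S.-Y. Zhou. On nonparametric estimation of the interaction function in particle system models. arXiv:2402.14419.

[DDET] C. Denis, C. Dion-Blanc, E. Ella-Mintsa and V.-C. Tran. Nonparametric plug-in classifier for multiclass classification of S.D.E. paths. arXiv:2212.10259.

[DDL] C. Denis, C. Dion-Blanc and Y. Liu. Who drives the system? Classifying mean-field particle systems from trajectory data. arXiv:2609.35374.

[DG] L. Devroye and L. Györfi. *Nonparametric Density Estimation: The $L_1$ View.* Wiley, 1985.

[DH] L. Della Maestra and M. Hoffmann. Nonparametric estimation for interacting particle systems: McKean–Vlasov models. *Probab. Theory Related Fields* 182 (2022).

[E] E. Ella-Mintsa. Minimax convergence rates of a binary classification procedure for time-homogeneous SDE paths. arXiv:2501.15926.

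[FG] N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. *Probab. Theory Related Fields* 162 (2015).

[HR] E. Hess-Childs and K. Rowan. Higher-order propagation of chaos in $L^2$ for interacting diffusions. *Probab. Math. Phys.* 6 (2025).

[JTT] J.-F. Jabir, D. Talay and M. Tomašević. Mean-field limit of a particle approximation of the one-dimensional parabolic-parabolic Keller–Segel model without smoothing. *Electron. Commun. Probab.* 23 (2018).

[JW] P.-E. Jabin and Z. Wang. Mean field limit and propagation of chaos for Vlasov systems with bounded forces. *J. Funct. Anal.* 271 (2016).

[KS] I. Karatzas and S. Shreve. *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, 1991.

[L] D. Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. *Probab. Math. Phys.* 4 (2023).

[S] A.-S. Sznitman. Topics in propagation of chaos. *Lecture Notes in Math.* 1464, Springer, 1991.

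[YCY] R. Yao, X. Chen and Y. Yang. Mean-field nonparametric estimation of interacting particle systems. COLT 2022; arXiv:2205.07937.

[Z] T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34 (2006), 2180–2210.

[ZFL] Y. Zhao, J. Fan and Y. Liu. Plug-in classification of drift functions in diffusion processes using neural networks. arXiv:2602.02791.

## Appendix: thresholding before averaging

These two examples justify the change described in Remark 4.2 and are not used in the proofs. In both, $x_0=0$, $R=1$ and $D$ is even. Spline coefficients are then values at the knots, which are multiples of $w=2A/D$. Kernels vanish outside $[-A,A]^2$.

### A.1 Thresholding can erase an accurate drift

Take $b(x,y)=\sin x$, $D\asymp N^{1/6}$ and $\Delta\le1/N$. The particles are independent and have symmetric laws. Let $\psi$ be the spline equal to $3\tau\,{\rm sgn}(y)$ at the knots, and put $h(x,y)=h_0(x,y)+\psi(y)$. For large $N$, $h\in\mathcal S$. Since $\psi$ is odd, $\mathbb E[\widetilde\mu_t^N(\psi)^2]\le9\tau^2/N$. With (7.6), this gives
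$$\mathbb E\|h-b\|^2_{M,k,k}=O(N^{-1/3}\log^2N).$$

However, $Th(x,y)=\tau\,{\rm sgn}(y)$ for $|x|<A$ and $w\le|y|<A$. For $t\ge1/2$, Girsanov's theorem and Cauchy–Schwarz give $\mathbb P(|\widetilde X^1_t|<w)\le\mathfrak C\sqrt w$. So $(Th)[\xi_t,\widetilde\mu_t^N]\to0$ in $L^2$, uniformly in $t\ge1/2$, and
$$\liminf_N\mathbb E\|Th-b\|^2_{M,k,k}\ge\int_{1/2}^1\mathbb E\sin^2\xi_t\,dt>0 .$$

### A.2 The printed drift bound fails for an exact minimizer

Take $b=0$ and $M=2$. Let $G$ be the tail function of $\mathcal N(0,1/2)$, and define $m\sim\sqrt{\log N}$ by $G(m)=1/N$. Choose an even $D\sim\log^{5/4}N$ with $m/w\in\mathbb Z+[0.4,0.6]$. This is possible because adding $2$ to $D$ changes $m/w$ by $m/\log N\sim\log^{-1/2}N$.

For these parameters, [DDL, Theorem 4.2] asserts that $\mathbb E\|T\widetilde b\|^2_{M,k,k}$ stays bounded. We construct a minimizer for which it diverges. The construction takes place on an event of probability tending to one, outside which any minimizer may be used.

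*The design.* We have $G(x+s)\le e^{-2xs}G(x)$ for $x,s\ge0$, and $mw\sim2\log^{1/4}N$. By a union bound, with probability tending to one, all the points $X^n_{1/2}$ have modulus at most $m+w/10$, and every interval $[iw/10,(i+1)w/10]\subset[-m,m]$ contains one of them. Every occupied knot interval then contains two points at distance at least $w/5$. Consequently the matrix $\big(\sum_nB_i(X^n_{1/2})B_j(X^n_{1/2})\big)_{ij}$, restricted to the splines that do not vanish on the data, is bounded below by a positive absolute constant.

Let $f$ be the least-squares fit of the variables $2(X_1^n-X_{1/2}^n)$ at the points $X^n_{1/2}$ by these univariate splines. The responses are independent $\mathcal N(0,2)$ variables, independent of the design. Hence $\|f\|_\infty=O_{\mathbb P}(\sqrt D)=o_{\mathbb P}(\log N)$.

*The minimizer.* Let $\psi$ be the spline with value $\frac2N\sum_nX_{1/2}^n-f(0)$ at $0$, value $\log N$ at the knots above $1$, and value $-\kappa\log N$ at the other knots. Choose $\kappa$ so that $\widetilde\mu^N_{1/2}(\psi)=0$. With $q=G(1)<1/2$, the law of large numbers gives $\kappa\to q/(1-q)$ in probability.

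The kernel $h(x,y)=f(x)+\psi(y)$ minimizes each of the two time terms of the contrast, without constraint. Its coefficients are at most $2\log N$ in modulus, so it belongs to $\mathcal S$ for large $N$ and is an admissible choice of $\widetilde b$. Yet
$$(Th)[x,\widetilde\mu_{1/2}^N]=(2q-1+o_{\mathbb P}(1))\,\tau\qquad\text{uniformly in }|x|<A.$$
Therefore $\mathbb E\|T\widetilde b\|_{M,k,k}^2\ge\big(\tfrac12(1-2q)^2+o(1)\big)\log N\to\infty$.
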